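\documentclass{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\bA}{\overline A}
\newcommand{\bB}{\overline B}
\newcommand{\bL}{\overline L}
\newcommand{\bM}{\overline M}
\newcommand{\eps}{\varepsilon}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\charac}{char}
\numberwithin{equation}{section}

\title[Lifting local Galois representations by Tate duality]
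{Lifting mod $p$ local Galois representations by Tate duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Luo's theorem that continuous representations of
the absolute Galois group of a local field over a finite field $k$ lift to
the Witt ring $W(k)$. In the main case, the only substantial input is Tate
duality for finite modules. Neither the solvability of local Galois groups
nor any lifting theorem for finite groups is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Fix a finite field $k$ of characteristic $p$, and write $W(k)$ for its ring
of Witt vectors. The purpose of this paper is to simplify the proof of the
following theorem of Luo \cite[Theorem~1.1]{Luo}.

\begin{theorem}\label{thm:main}
Let $G_K$ be the absolute Galois group of a local field $K$, and let
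$n\geq1$. Every continuous homomorphism $\rhobar:G_K\to\GL_n(k)$ is the
reduction modulo $p$ of a continuous homomorphism
$\rho:G_K\to\GL_n(W(k))$.
\end{theorem}

Here $p$ is arbitrary, and $K$ may be archimedean or nonarchimedean, of
any characteristic.

\subsection{Relation to previous work}

B\"ockle \cite{Boc03} constructed lifts modulo $p^2$ in general, and lifts
to $W(k)$ in several cases, including those where $K$ is archimedean or of
characteristic $p$. Lifts to characteristic zero with enlarged coefficients
were obtained by Clozel, Harris and Taylor \cite{CHT08} for $\ell$-adic
fields with $\ell\ne p$, and by Emerton and Gee \cite{EG} for $p$-adic
fields; see also \cite{BIP}. Conti, Demarche and Florence \cite{CDF} lifted
certain triangular representations without enlarging the coefficients.

Luo's proof has three steps: lifting irreducible representations with their
endomorphisms, a criterion for lifting extensions, and an induction in
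which successive layers are matched by a Tate twist. This plan is Luo's,
and so are the statements of Propositions~\ref{prop:simple}
and~\ref{prop:extension} below
\cite[Corollary~2.2 and Proposition~3.2]{Luo}. We use no result of
\cite{Luo}, and we replace the argument in each step.

The main change is in the first step. Luo deduces it from the solvability
of local Galois groups and the theorem of Isaacs and Schmid
\cite{Isa74,Sch83}, a refinement of the Fong--Swan theorem that controls
the field of definition and the endomorphism ring of the lift. We show
instead that the lifting problem is unobstructed once it is posed over a
suitable ring of scalars. In the second step, one exact sequence of finite
modules replaces duality for $p$-adic coefficients \cite{Nek06} and the
divisibility argument that accompanies it. In the third step, we follow a
single irreducible representation, so there are no decompositions of
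successive socles to match.

Some ingredients of our first step are classical. The obstruction calculus
in Lemma~\ref{lem:unobstructed} is a semilinear version of Mazur's
\cite{Maz89}. Studying an irreducible linear group through a commutative
algebra that it normalizes is a standard device of Clifford theory; compare
\cite{Cli37,Sup76}. The principle that obstructions at an irreducible local
Galois representation force it to be induced appears in the work of
B\"ockle and Juschka \cite{BJ}.

\subsection{Sketch of the proof}

Assume that $K$ is nonarchimedean with $\charac K\ne p$; the other cases
take a few lines. Given an irreducible representation $V$, enlarge the
field $\End_{G_K}(V)$ to a maximal commutative subring $R$ of $\End_k(V)$
among those stable under conjugation by $G_K$. Then $R$ is a product of
fields, and $G_K$ acts $R$-semilinearly on $V$. We lift this action to
$W(R)$ with fixed determinant. By Tate duality, a nonzero obstruction group
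would provide an element that could be adjoined to $R$, contradicting
maximality. So a lift exists. The endomorphisms of $V$ lift too, because
they have become scalars.

Now let $L$ be such a lift and let $V$ be arbitrary. We show by induction
that $V$ has a lift $M$ for which every equivariant map $L/pL\to V$ comes
from one $L\to M$. The images of these maps span a submodule
$U\simeq(L/pL)^m$, which may be assumed nonzero. The induction hypothesis
for $V/U$ and the twist $L(-1)$ is exactly the condition that Tate duality
requires in order to lift the extension of $V/U$ by $U$.

\subsection{Notation and conventions}

We write $G=G_K$ and $W=W(k)$. All actions and cochains are continuous.
A \emph{representation} is a finite-dimensional $k$-vector space with a
linear $G$-action, and a \emph{lattice} is a finite free $W$-module with a
linear $G$-action. For a lattice $M$ we put $\bM=M/pM$. A \emph{lift} of a
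representation $V$ is a lattice $M$ together with an isomorphism
$\bM\simeq V$. Since bases of $\bM$ lift to bases of $M$,
Theorem~\ref{thm:main} says that every representation has a lift.

Until the proof of Theorem~\ref{thm:main} at the end of
Section~\ref{sec:proof}, and except in Lemma~\ref{lem:unobstructed}, the
field $K$ is nonarchimedean and $\charac K\ne p$. We denote by $X(i)$ the
twist of a module $X$ by the $i$-th power of the cyclotomic character
$\eps:G\to\Zp^\times$. For a finite $G$-module $X$ of $p$-power order, put
$X^D=\Hom(X,\Qp/\Zp)(1)$. Tate duality
\cite[Chapter~I, Corollary~2.3]{Mil06} gives an isomorphism, natural
in $X$,
\begin{equation}\label{eq:tate}
 H^2(G,X)\simeq\Hom\bigl((X^D)^G,\Qp/\Zp\bigr).
\end{equation}

We call a pair of lattices $(L,M)$ \emph{full} if the reduction map
\[
 \Hom_G(L,M)\longrightarrow\Hom_G(\bL,\bM)
\]
is surjective, where $\Hom_G$ denotes $W$-linear equivariant maps. If
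$(L,M)$ is full, then so are $(L^m,M)$, $(L,M^m)$ and $(L(i),M(i))$.

\section{Lifting irreducible representations}\label{sec:simple}

Let $R$ be a finite product of finite field extensions of $k$, on which $G$
acts by $k$-algebra automorphisms $a\mapsto{}^ga$. The ring $W(R)$ is the
product of the Witt rings of the factors. It is finite free over $W$, and
$W(R)/p=R$. By functoriality $G$ acts $W$-linearly on $W(R)$, and the
Teichm\"uller homomorphism $[\,\cdot\,]:R^\times\to W(R)^\times$ is
equivariant. We extend the notation ${}^ga$ entrywise to vectors and
matrices. An additive action of $G$ on a module over $R$ or $W(R)$ is
\emph{semilinear} if $g(av)={}^ga\,g(v)$.

The following lemma holds for any field $K$.

\begin{lemma}\label{lem:unobstructed}
Let $G$ act semilinearly on $V=R^d$, and by conjugation on the module
$\fsl_d(R)$ of $R$-linear endomorphisms of $V$ of trace zero. If
$H^2(G,\fsl_d(R))=0$, then the action lifts to a semilinear action on
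$W(R)^d$.
\end{lemma}

\begin{proof}
A semilinear action has the form $g(v)=c(g)\,{}^gv$, where
$c:G\to\GL_d(R)$ is a cocycle, that is, $c(gh)=c(g)\,{}^gc(h)$. The action
on $\fsl_d(R)$ is then $g\cdot x=c(g)\,{}^gx\,c(g)^{-1}$. The map
$\delta(g)=[\det c(g)]$ is a cocycle with values in $W(R)^\times$. Starting
from $c_1=c$, we construct compatible cocycles
$c_r:G\to\GL_d(W(R)/p^r)$ of determinant $\delta\bmod p^r$. Their limit
defines the required action.

Given $c_r$, lift each of its finitely many values, rescaling one column to
correct the determinant. This gives a continuous map
$b:G\to\GL_d(W(R)/p^{r+1})$ that lifts $c_r$ and has determinant
$\delta\bmod p^{r+1}$. Define matrices $z(g,h)$ over $R$ by
\[
 b(g)\,{}^gb(h)=\bigl(1+p^rz(g,h)\bigr)\,b(gh).
\]
Taking determinants shows that $\tr z(g,h)=0$, and associativity shows that
$z$ is a $2$-cocycle. By hypothesis, $z(g,h)=g\cdot y(h)-y(gh)+y(g)$ for
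some $y:G\to\fsl_d(R)$. Then $c_{r+1}=(1-p^ry)\,b$ is a cocycle that lifts
$c_r$ and has the same determinant as $b$.
\end{proof}

\begin{proposition}\label{prop:simple}
Every irreducible representation $V$ has a lift $L$ such that $(L,L)$ is
full.
\end{proposition}

\begin{proof}
The ring $E=\End_G(V)$ is a finite division ring, hence a field. Let $G$
act on $\End_k(V)$ by conjugation, and choose $R$ maximal among the
$G$-stable commutative subrings of $\End_k(V)$ that contain $E$. Then $V$
is an $R$-module with a semilinear $G$-action.

The nilradical $J$ of $R$ is nilpotent and $G$-stable, so $JV$ is a proper
subrepresentation of $V$. Hence $JV=0$, so $J=0$ and $R$ is a product of
finite fields $R_i$. The group $G$ permutes the summands of
$V=\bigoplus_iR_iV$, and does so transitively because $V$ is irreducible.
The dimensions $\dim_{R_i}R_iV$ are therefore equal, and we may identify
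$V$ with $R^d$.

We claim that $H^2(G,\fsl_d(R))=0$. The pairing
$(x,y)\mapsto\Tr_{R/\Fp}\tr(xy)$ on $\End_R(V)$ is perfect and
$G$-invariant, and $\fsl_d(R)$ is the orthogonal complement of the scalars
$R$. Thus, whether or not $p$ divides $d$,
\[
 \fsl_d(R)^D\simeq\bigl(\End_R(V)/R\bigr)(1).
\]
Suppose that $x\in\End_R(V)$ represents an invariant element of this
module. Then
\[
 gxg^{-1}\in\eps(g)^{-1}x+R\qquad(g\in G),
\]
so the ring $R[x]$ is $G$-stable. It is commutative because $x$ is
$R$-linear. By maximality $x\in R$, and the claim follows from
\eqref{eq:tate}.

Lemma~\ref{lem:unobstructed} now makes $L=W(R)^d$ a lift of $V$. Since $G$
fixes $E$ pointwise, it fixes $W(E)\subset W(R)$ pointwise. Multiplication
by elements of $W(E)$ therefore commutes with $G$ on $L$, and these
endomorphisms lift all of $E$.
\end{proof}

\section{An extension criterion}\label{sec:extension}

\begin{proposition}\label{prop:extension}
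Let $A$ and $B$ be lattices such that $(A(-1),B)$ is full. Then every exact
sequence of representations $0\to\bA\to V\to\bB\to0$ lifts to an exact
sequence of lattices $0\to A\to M\to B\to0$.
\end{proposition}

\begin{proof}
Consider the lattices $T=\Hom_W(B,A)$ and $N=\Hom_W(A(-1),B)$. As $W$ is
unramified over $\Zp$, the equivariant pairing
\[
 T\times N\longrightarrow\Zp(1),\qquad
 (t,f)\longmapsto\Tr_{W/\Zp}\tr(t\circ f),
\]
is perfect. It identifies $(T/p^r)^D$ with $N/p^r$ for each $r\geq1$, and
the dual of the first map in
\[
 0\longrightarrow T/p\xrightarrow{\ p^r\ }T/p^{r+1}
 \longrightarrow T/p^r\longrightarrow0
\]
with the reduction $N/p^{r+1}\to N/p$. This reduction is surjective on
invariants, since by hypothesis even $N^G\to(N/p)^G$ is surjective. By
\eqref{eq:tate}, the map $H^2(G,T/p)\to H^2(G,T/p^{r+1})$ is injective, and
hence $H^1(G,T/p^{r+1})\to H^1(G,T/p^r)$ is surjective. Coboundaries always
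lift, so every $1$-cocycle with values in $T/p^r$ lifts to one with values
in $T/p^{r+1}$. Passing to the limit, every $1$-cocycle with values in
$T/p$ lifts to one with values in $T$.

Choose a $k$-linear splitting $V=\bA\oplus\bB$. The action on $V$ is then
\[
 g(a,b)=\bigl(ga+u(g)(gb),\,gb\bigr)
\]
for a $1$-cocycle $u:G\to T/p$. Lift $u$ to a cocycle with values in $T$,
and let $G$ act on $M=A\oplus B$ by the same formula.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{theorem}\label{thm:induction}
Let $V$ be a representation, and let $L$ be a lattice such that $\bL$ is
irreducible and $(L,L)$ is full. Then $V$ has a lift $M$ such that $(L,M)$
is full.
\end{theorem}

\begin{proof}
We use induction on $\dim_kV$, for all $L$ simultaneously. We may assume
that $V\ne0$.

If $\Hom_G(\bL,V)=0$, then any lift of $V$ will do. In that case we are
free to replace $L$ by the lift of an irreducible subrepresentation of $V$
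given by Proposition~\ref{prop:simple}. So we may assume that
$\Hom_G(\bL,V)\ne0$.

Let $U\subset V$ be the sum of the images of all equivariant maps
$\bL\to V$. Since $\bL$ is irreducible, $U\simeq\bL^m$ with $m\geq1$. The
induction hypothesis, applied to $V/U$ and $L(-1)$, gives a lift $B$ of
$V/U$ such that $(L(-1),B)$ is full. By Proposition~\ref{prop:extension}
with $A=L^m$, the sequence $0\to U\to V\to V/U\to0$ lifts to
\[
 0\longrightarrow L^m\longrightarrow M\longrightarrow B\longrightarrow0.
\]
Every equivariant map $\bL\to V$ has image in $U$. As $(L,L^m)$ is full, it
lifts to an equivariant map $L\to L^m\subset M$. Hence $(L,M)$ is full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $K$ nonarchimedean with $\charac K\ne p$, apply
Theorem~\ref{thm:induction} with the trivial lattice $L=W$.

For $\charac K=p$, we have $H^2(G,X)=0$ for every finite $G$-module $X$ of
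$p$-power order \cite[Chapter~II, \S2.2, Proposition~3]{Ser97}. Thus
Lemma~\ref{lem:unobstructed} applies with $R=k$.

For $K$ archimedean, $G$ has order at most $2$, and we need only lift a
matrix $s$ with $s^2=1$ to a matrix with the same property. If $p$ is odd,
then $s$ is diagonalizable with eigenvalues $\pm1$. If $p=2$, then
$(s-1)^2=0$, and each nontrivial Jordan block has a basis $v,sv$ whose
members are exchanged by $s$. In either case $s$ is, in a suitable basis,
the reduction of an integer matrix whose square is $1$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:induction} uses no property of $(G,\eps)$
other than \eqref{eq:tate}. By Poincar\'e duality, \eqref{eq:tate} also
holds, with $\eps=1$, for the discrete fundamental group $\Gamma$ of a
closed orientable surface of positive genus. The same proof therefore shows
that every homomorphism $\Gamma\to\GL_n(k)$ lifts to $\GL_n(W(k))$, even
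when its image is not solvable. Lifts modulo $p^2$ for these groups were
constructed in \cite{CDF}.
\end{remark}

\section*{Declaration of AI use}
This paper, including its proofs, was written by an AI model.

\end{document}
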